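\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\ELsys}{sys_{EL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

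\begin{document}
\title{The extremal length of canonical systems in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed Riemann surface of genus two has a canonical system of curves in which the product of the two extremal lengths on each handle is at most $2$. Both inequalities can be made strict except on the Bolza surface. In particular, the Bolza surface is the unique global maximizer of the extremal length systole.
\end{abstract}

\maketitle

\section{Introduction}

The extremal length $\EL(\alpha)$ of a simple closed curve $\alpha$ in a Riemann surface is the reciprocal of the largest modulus of an annulus embedded around $\alpha$. On a torus, it is given by a quadratic form of determinant one on the homology lattice, so the study of short curves belongs to the geometry of numbers. This description is lost in higher genus, where each curve has its own extremal metric.

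The \emph{extremal length systole} $\ELsys(X)$ is the least extremal length of an essential closed curve in $X$. For tori, it is at most $2/\sqrt3$. This bound follows from a stronger fact, which goes back to Lagrange and Gauss: every torus carries two curves that cross once and whose extremal lengths have product at most $4/3$. The stronger statement remains informative when the torus degenerates and the systole tends to zero.

In genus two, Mart\'inez-Granado and Vargas Pallete \cite{MGVP} conjectured that $\ELsys$ is largest at the Bolza surface $\calB$, defined by $y^2=x(x^4-1)$. With Fortier Bourque \cite{FMV}, they proved that $\ELsys(\calB)=\sqrt2$ and that $\calB$ is a strict local maximizer. Their method for finding the shortest curves was later applied to the punctured cube \cite{DF}.

Here we prove the genus two version of the inequality of Lagrange and Gauss, which contains the conjecture. A \emph{canonical system} consists of simple closed curves $\alpha_1,\beta_1,\alpha_2,\beta_2$ such that $\alpha_j$ crosses $\beta_j$ exactly once and $\alpha_1\cup\beta_1$ is disjoint from $\alpha_2\cup\beta_2$.

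\begin{thm}\label{thm:main}
Every closed Riemann surface $X$ of genus two has a canonical system such that
\[
\EL(\alpha_1)\EL(\beta_1)\le 2\qquad\text{and}\qquad \EL(\alpha_2)\EL(\beta_2)\le 2.
\]
If $X$ is not the Bolza surface, then the system can be chosen so that both inequalities are strict.
\end{thm}

Neither inequality can be strict on $\calB$, since $\ELsys(\calB)=\sqrt2$. Keeping the shorter curve on each handle gives the following.

\begin{cor}\label{cor:global}
Every closed Riemann surface of genus two other than $\calB$ contains two disjoint, homologically independent simple closed curves of extremal length less than $\sqrt2$. In particular, $\calB$ is the unique global maximizer of the extremal length systole in genus two.
\end{cor}

Multiplying the two inequalities instead gives a homology basis whose extremal lengths have product at most $4$, a sharp analogue of Minkowski's second theorem. Analogues for Riemannian length were studied by Balacheff, Karam and Parlier \cite{BKP}. Theorem \ref{thm:main} can also be read as a converse to Minsky's inequality \cite[Lemma 5.1]{Minsky}
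\begin{equation}\label{eq:minsky}
i(\alpha,\beta)^2\le\EL(\alpha)\EL(\beta),
\end{equation}
by which each of the two products is at least $1$.

The proof goes through the Hodge norm on homology. The systole of this norm was introduced by Buser and Sarnak \cite{BS}, and its second minimum was studied by Muetzel \cite{Muetzel}. In genus two, its maximum is given by the lattice $D_4$ (see \cite{Bavard} and the appendix to \cite{BS} by Conway and Sloane). However, the square of the Hodge norm is the extremal length of an entire homology class \cite{Accola}, so it bounds $\EL$ from the wrong side. Our main tool is a bound in the other direction, for classes that cannot be split efficiently. The error decays exponentially with the cost of splitting and is about half a percent at $\calB$. A reduction argument for symplectic lattices then produces a basis with enough room to absorb this error, outside an explicit neighborhood of $\calB$. We cover that neighborhood with a family of quasiconformal deformations.

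In contrast with the systole bound, Theorem \ref{thm:main} is also sharp at infinity. The constant $2$ is approached when three non-separating curves are pinched at the same rate (Proposition \ref{prop:cusp}). In that regime the leading terms cancel, and the inequality is decided by the constant terms in our estimates.

For the hyperbolic systole, the Bolza surface is the global maximizer \cite{Jenni} and also the only local one \cite{Schmutz}. We do not settle whether the second property holds for extremal length.

\subsection*{Organization}
Section \ref{sec:harmonic} associates simple closed curves to certain homology classes, and Section \ref{sec:slits} bounds their extremal lengths. Section \ref{sec:lattices} contains the reduction theory. Surfaces far from $\calB$ are treated in Section \ref{sec:far} and those near $\calB$ in Section \ref{sec:near}. We conclude in Section \ref{sec:end}. All decimal estimates are evaluations of elementary functions at the points indicated.

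\section{From homology classes to curves}\label{sec:harmonic}

Throughout, $X$ is a closed Riemann surface of genus two. Our upper bounds all rest on one standard fact \cite[Chapter 4]{Ahlfors}: if an annulus in $X$ with core $\alpha$ carries a function $f$ with boundary values $0$ and $1$, then $\EL(\alpha)$ is at most the \emph{energy} $\int|df|^2$.

\subsection{The Hodge norm}
Let $\Lambda=H_1(X,\Z)$, with intersection form $v\cdot w$. For $v\in\Lambda\otimes\R$, there is a unique holomorphic $1$-form $\omega_v$ whose imaginary part is Poincar\'e dual to $v$. Its periods
\[
\int_w\omega_v=\ip vw+i\,v\cdot w
\]
define the Hodge inner product, and we write $H(v)=\ip vv$. Thus $H(v)$ is both the area of $\omega_v$ and the least energy of a closed real $1$-form dual to $v$.

We call a positive definite quadratic form on $\Lambda\otimes\R$ \emph{compatible} if its inner product is $v\cdot Jw$ for some $J$ with $J^2=-1$. Compatible forms have determinant one and make up the Siegel space of degree two. By Torelli's theorem, a surface of genus two with a homology marking is determined by $H$. The period map identifies the space of such surfaces with the complement of a closed complex hypersurface in the Siegel space (see \cite{Mess}).

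\subsection{Splittings}

\begin{defn}
A \emph{splitting} of $v\in\Lambda\setminus\{0\}$ is a decomposition $v=v'+v''$ into non-zero elements of $\Lambda$ with $v'\cdot v''=0$. Its \emph{gap} is
\[
H(v')+H(v'')-H(v)=2\big(H(v')-\ip v{v'}\big)=\tfrac12\big(H(v'-v'')-H(v)\big).
\]
The splitting is \emph{acute} if $v',v''$ is a basis of a primitive sublattice and both $\ip v{v'}$ and $\ip v{v''}$ are positive. The class $v$ is \emph{indecomposable} if all its splittings have positive gap.
\end{defn}

Integrating $\im\omega_v$ gives a map $X\to\R/\Z$. The horizontal trajectories of $\omega_v$ lie in its level sets, so the regular ones are closed and form cylinders. For indecomposable classes, only two kinds of decomposition occur.

\begin{lem}\label{lem:cylinders}
If $v$ is indecomposable, then one of the following holds.
\begin{enumerate}
\item There is a single cylinder $C$, of height $1$ and with core in the class $v$.
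\item There are three cylinders $C,C',C''$ of heights $1-s,s,s$, where $0<s<1$. Their cores represent $v,v',v''$ for an acute splitting $v=v'+v''$, and each end of $C$ is attached to $C'$ and $C''$ along a figure-eight.
\end{enumerate}
\end{lem}

\begin{proof}
A cylinder of height $h$ with core $w$ has circumference $\ip vw>0$. The form $\im\omega_v/h$ on this cylinder, extended by zero, is closed and dual to $w$, so $H(w)\le\ip vw/h$. If $h\ge1$, then $w=v$, for otherwise $w+(v-w)$ would be a splitting with non-positive gap. Comparing areas then gives (1).

Suppose that all heights are less than $1$. Then $\omega_v$ has two simple zeros on different levels, and every cylinder joins one to the other. The critical graph through each zero is a figure-eight, with one cylinder on one side and two on the other. Hence there is a cylinder $C$ attached at both ends to two cylinders $C',C''$. If $h,h',h''$ are the heights, then $h+h'$ and $h+h''$ are periods of $\im\omega_v$ in $(0,2)$, so both equal $1$. The core of $C$ is therefore a whole level set and represents $v$. The cores of $C'$ and $C''$ together do not separate $X$, so they span a primitive sublattice of rank two.
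\end{proof}

For indecomposable $v$, we let $\alpha_v$ be the core of $C$ and set $E(v)=\EL(\alpha_v)$. Up to isotopy, $\alpha_v$ is the only connected regular level set. In case (1), we have $E(v)=H(v)$.

\section{Slit rectangles}\label{sec:slits}

\subsection{The main estimate}
For $t>0$ and $|\xi|<1$, define
\[
\delta(t)=-\frac2\pi\log(1-e^{-\pi t})=\frac2\pi\sum_{n\ge1}\frac{e^{-\pi nt}}n,
\qquad
G(\xi)=\frac2\pi\log\sec\frac{\pi\xi}2+0.116\sin^2\frac{\pi\xi}2 .
\]
Since $G''\ge\frac\pi2+0.058\pi^2>2$, the function $G(\xi)-\xi^2$ is convex, non-negative, and increasing in $|\xi|$.

\begin{prop}\label{prop:slit}
In case (2) of Lemma \ref{lem:cylinders}, let $2a$ be the gap of the splitting, and let $b=\ip v{v'}$ and $c=\ip v{v''}$, so that $H(v)=b+c$ and $H(v')=a+b$. Then:
\begin{enumerate}
\item $E(v)\le H(v)+\delta(2a)$;
\item if $H(v')\le1$ and $\xi=b/H(v')$, then $E(v)\le H(v)+G(\xi)-H(v')\xi^2$;
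\item with $\sigma=\dfrac{bc}{ab+bc+ca}\le\dfrac{H(v)}{H(v)+4a}$, we have
\[
\frac1{E(v)}\ge\frac1\pi\arccosh\frac{\cosh(\pi/H(v))}{\cosh(\pi\sigma/H(v))}\ge\frac{1-\sigma}{H(v)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The middle circles of the three cylinders cut $X$ into two pairs of pants. After scaling by $2$, each of them is the double of the slit rectangle
\[
R=\big([-b,c]\times[0,1]\big)\setminus\big(\{0\}\times[1-s,1]\big)
\]
along its vertical sides and the two banks of the slit. The bottom of $R$ lies in $C$, the top left side in $C'$, and the top right side in $C''$.

Consider functions $g$ that vanish on the top and bottom of $R$. Let $\Delta(b,c,s)$ be the least energy of such a function equal to $1-y$ on the slit. Then $f=y+g$ has energy $b+c+\Delta(b,c,s)$. Removing the slits and the middle circles of $C'$ and $C''$ from $X$ leaves an annulus with core $\alpha_v$. Using $(1+f)/2$ on one pair of pants and $(1-f)/2$ on the other, we get
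\begin{equation}\label{eq:excess}
E(v)\le H(v)+\Delta(b,c,s).
\end{equation}

Next, allow $g$ to be discontinuous along $x=0$, and let $\Gamma(b,c,s)$ be its least energy off this line subject to $g(0^+,y)-g(0^-,y)=y$ for $y<1-s$. Then $f=y\mathbf 1_{x<0}+g$ has no jump in $R$ and has energy $b+\Gamma(b,c,s)$. It equals $1$ on the top left side and $0$ on the other horizontal sides. The functions $\pm f/2$ on the two pairs of pants define a map to $\R/\Z$ whose differential is dual to $v'$. Hence
\begin{equation}\label{eq:conductance}
a\le\Gamma(b,c,s).
\end{equation}

Both $\Delta$ and $\Gamma$ make sense if $b$ or $c$ is infinite, and they are non-decreasing in $b$ and $c$ by restriction. Moreover, $\Delta$ is non-decreasing in $s$. For the minimizer $g$ in the definition of $\Delta$, Green's identity, applied to $g$ and then to the pair $g,1-y$, gives
\begin{equation}\label{eq:flux}
\Delta=\int_{\text{slit}}(1-y)\,\partial_ng=\int_{\text{bottom}}\partial_yg\,dx.
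\end{equation}

\smallskip\noindent\emph{Proof of (1).}
When $b=c=\infty$, the map
\[
F(\zeta)=\frac2\pi\arcsinh\frac{\sinh(\pi\zeta/2)}{\cos(\pi s/2)}
\]
sends $R$ onto the unslit strip, and $g=\im F-y$. By \eqref{eq:flux}, $\Delta(\infty,\infty,s)=\frac4\pi\log\sec\frac{\pi s}2$. If $\tilde g$ is this minimizer for the slit of length $1-s$, then $\frac12\operatorname{sign}(x)\tilde g(x,1-y)$ is admissible for $\Gamma$. Thus
\begin{equation}\label{eq:csc}
\Gamma(\infty,\infty,s)\le-\frac1\pi\log\sin\frac{\pi s}2.
\end{equation}
Now \eqref{eq:conductance} yields $\sin^2(\pi s/2)\le e^{-2\pi a}$, and (1) follows from \eqref{eq:excess}.

\smallskip\noindent\emph{Proof of (2).}
Replace $c$ by $\infty$. The function $\Gamma(b,\infty,s)$ is continuous in $s$ and tends to zero as $s\to1$ by \eqref{eq:csc}, so we may also increase $s$ until it equals $a$. Neither step decreases $\Delta$.

Put $W=a+b$. The minimizer $f$ above now has energy $W$. It is the imaginary part of a conformal map $x'+iy'$ from $R$ onto $(0,W)\times(0,1)$, which sends the top left side to the top and the slit to the right side. By Green's identity for $f$ and $1-y$, the flux of $f$ through the bottom of $R$ is $b$. So this side maps to $(0,b)$.

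Let $g$ be the minimizer for $\Delta$. In the new rectangle, the bounded harmonic functions $1-y$ and $1-y-g$ equal $1$ on $(0,b)$ and vanish on the rest of the horizontal sides. Both satisfy the Neumann condition on the left side. On the right side, the first satisfies the Neumann condition and the second vanishes. Subtracting their Fourier series, with $k_j=\pi j/(2W)$, gives
\[
g=\xi(1-y')+\frac4\pi\sum_{j\ge1}\frac{(-1)^j}j\sin\frac{\pi j\xi}2\,\cos(k_jx')\,\frac{\sinh k_j(1-y')}{\sinh k_j}.
\]
The flux in \eqref{eq:flux} is conformally invariant. Integrating $\partial g/\partial y'$ over $0<x'<b$ and letting $y'\to0$, we find
\[
\Delta+W\xi^2=\frac4\pi\sum_{j\ge1}\frac{(-1)^{j+1}}j\sin^2\frac{\pi j\xi}2\left(1+\frac2{e^{\pi j/W}-1}\right).
\]
The first term in the parentheses contributes $\frac2\pi\log\sec\frac{\pi\xi}2$. For the second, drop the even $j$ and use $|\sin j\theta|\le j|\sin\theta|$ and $W\le1$. Since $\frac8\pi\sum_{j\text{ odd}}j/(e^{\pi j}-1)<0.116$, this proves (2).

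\smallskip\noindent\emph{Proof of (3).}
Return to the original $R$ and write $H=b+c$. Take $f=by/H$ for $y\le1-s$, and extend it linearly in $y$ to the value $1$ on the top left side and $0$ on the top right side. Its energy is $b^2/H+bc/(Hs)$. This is at least $a+b$ by \eqref{eq:conductance}, which means that $s\le\sigma$.

If $g$ has trace $\sum g_n\sin\pi ny$ on $x=0$, then its least energy is
\[
\frac\pi2\sum_n ng_n^2(\tanh\pi nb+\tanh\pi nc).
\]
By concavity, $\Delta(b,c,s)\le\Delta(H/2,H/2,\sigma)$. On the rectangle with the latter parameters, let $\zeta=\pi(1-y+ix)/H$. The map
\[
\Psi=\arccosh\frac{\cosh\zeta}{\cosh(\pi\sigma/H)}
\]
embeds this rectangle conformally in the half-strip $\{\re\Psi>0,\ |\im\Psi|<\pi/2\}$ and sends the top and the slit to the imaginary axis. Let $\ell=\arccosh(\cosh(\pi/H)/\cosh(\pi\sigma/H))$. Along the bottom, $\cosh\Psi$ lies on an ellipse with major semi-axis $\cosh\ell$ and minor semi-axis at least $\sinh\ell$, so $\re\Psi\ge\ell$ there. The test function $\max(0,1-\re\Psi/\ell)$ shows that $H+\Delta\le\pi/\ell$. This is the first inequality, and the second follows from $\cosh(p+q)\ge\cosh p\cosh q$ for $p,q\ge0$.
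\end{proof}

We do not know in advance which splitting occurs, so we will often use the proposition in the following form.

\begin{cor}\label{cor:plane}
Let $u,w$ be a basis of a primitive sublattice $\Pi\subset\Lambda$ such that $u\cdot w=0$ and $|\ip uw|\le\frac34\min(H(u),H(w))$, and let $\xi=|\ip uw|/H(u)$. Suppose that every splitting of $w$ outside $\Pi$ has gap at least $t>0$. Then $w$ is indecomposable and
\[
E(w)\le H(w)+\max\big(\delta(t),\ \delta(2H(u)(1-\xi))\big).
\]
If $H(u)\le1$, then the second entry in the maximum can be replaced by $G(\xi)-H(u)\xi^2$.
\end{cor}

\begin{proof}
For a splitting in $\Pi$, the difference of the two parts is $kw+2lu\ne\pm w$ with $k$ odd, and
\[
H(kw+2lu)-H(w)\ge(k^2-1+4l^2-3|kl|)\min(H(u),H(w))>0.
\]
If the splitting is acute, then its parts are congruent to $u$ and $-u$ modulo $w$, and their inner products with $w$ lie in $(0,H(w))$. Hence one of them is $\pm u$. Now apply Proposition \ref{prop:slit}.
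\end{proof}

\subsection{Canonical systems}

\begin{prop}\label{prop:canonical}
If $u_1,v_1,u_2,v_2$ is a symplectic basis of $\Lambda$ made of indecomposable classes, then $\alpha_{u_1},\alpha_{v_1},\alpha_{u_2},\alpha_{v_2}$ form a canonical system up to isotopy.
\end{prop}

\begin{proof}
Let $\calU$ be the open set of compatible forms for which the four classes are indecomposable. We first show that $\calU$ is connected. It contains the connected set of compatible forms for which the planes $\Z u_j+\Z v_j$ are orthogonal. Indeed, a part of a splitting of $u_1$ is $nu_1+w$ with $w\in\Z u_2+\Z v_2$, so the gap is $2(n^2-n)H(u_1)+2H(w)>0$, and likewise for the other classes.

Given any form in $\calU$, write $J=J_0+J_1$, where $J_0$ preserves the two planes and $J_1$ maps each into the other. The two blocks of $J_0$ are traceless, so their squares are scalar. From $J^2=-1$ we get $J_0J_1+J_1J_0=0$ and $J_1^2=-1-J_0^2$. The two blocks of $J_1^2$ have the same trace, so the two scalars agree. Hence $(J_0+\tau J_1)^2$ is scalar for every $\tau$. The forms $v\cdot(J_0+\tau J_1)v$ for $\tau=\pm1$ differ by a change of sign on one plane, so both lie in $\calU$. Gaps depend linearly on the form. Therefore the forms with $0\le\tau\le1$, suitably rescaled, give a path in $\calU$ to a form for which the planes are orthogonal.

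Removing a complex hypersurface does not disconnect $\calU$, so the corresponding set of marked surfaces is connected. A connected regular level set persists under small deformations. The geometric intersection numbers of the four curves are thus constant on this set. Evaluate them at a surface on which the basis is almost orthonormal. There all gaps exceed $0.9$, and Proposition \ref{prop:slit}(1) shows that the four extremal lengths are less than $1.1$. By \eqref{eq:minsky}, the geometric intersection numbers are at most $1$, so they equal the absolute values of the algebraic ones by parity.
\end{proof}

\section{Short symplectic bases}\label{sec:lattices}

In this section, $H$ is any compatible form on $\Lambda$.

\subsection{Coordinates}\label{subsec:coordinates}
Fix a primitive $u\in\Lambda$ and let $A=H(u)$. Let $P$ be the plane orthogonal to $u$ and $Ju$, with norm $|\cdot|$. The intersection form restricts to the area form on $P$. The elements of $L=\{w\in\Lambda:u\cdot w=0\}$ can be written as
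\[
w=\bar w+\xi(w)u,\qquad\bar w\in P,\qquad H(w)=|\bar w|^2+A\xi(w)^2.
\]
The vectors $\bar w$ form a lattice of covolume one in $P$, so the Gram determinant of $L$ is $A$.

Call $v\in\Lambda$ a \emph{partner} of $u$ if $u\cdot v=1$. Then $v=Ju/A+z+xu$ with $z\in P$ and $x\in\R$. The lattice $V=\{w\in L:v\cdot w=0\}$ is a complement to $\Z u$ in $L$. Every complement arises in this way, and it determines $v$ modulo $u$. Any positively oriented basis of $V$ completes $u,v$ to a symplectic basis. On $V$ we have $\xi(w)=z\cdot\bar w$, whence
\begin{equation}\label{eq:partner}
\det V=1+A|z|^2\qquad\text{and}\qquad H(u)H(v)=\det V+A^2x^2.
\end{equation}

For the rest of this section, assume that $1\le A\le1.36$ and that $u$ is a shortest non-zero vector of $L$. Let
\[
d=\frac{A+\sqrt{A^2+48}}6,\qquad\text{so that}\qquad 3d^2=4+Ad,\quad A\le d\le\tfrac43A,\quad d^2<2.
\]

\subsection{Ternary lattices}
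Extend $u$ to a Minkowski-reduced basis $u,w_1,w_2$ of $L$, on which $H$ takes the values $A\le B\le C$. Choose signs so that $p=\ip u{w_1}$ and $q=\ip u{w_2}$ are non-negative, and let $f=\ip{w_1}{w_2}$. Reduction implies that the four numbers
\begin{equation}\label{eq:slacks}
A-2p,\qquad A-2q,\qquad B-2|f|,\qquad A+B+2f-2p-2q
\end{equation}
are non-negative. The first assertion below also follows from Oppenheim's refinement of the Seeber--Gauss inequality (see \cite{Barnes}). The second one will supply an alternative basis when the reduced one is unsuitable.

\begin{lem}\label{lem:ternary}
The number $\eps=d^2-BC$ is non-negative. If $\eps\le A^2/4$, then one of the numbers \eqref{eq:slacks} is at most $\eps/C$.
\end{lem}

\begin{proof}
We have $A=\det L=ABC-\Phi$, where $\Phi=Af^2+Cp^2+Bq^2-2pqf$. Suppose that the numbers \eqref{eq:slacks} are all at least $2e$, where $0\le e\le A/8$. Put $p_0=A/2-e$ and $f_0=B/2-e$. Then $(p,q,f)$ lies in the box $[0,p_0]^2\times[-f_0,f_0]$ with the corner $(p_0,p_0,-f_0)$ cut off. The Hessian of $\Phi$ is diagonally dominant there, so $\Phi$ is convex and is largest at a vertex. The vertices with $pq=0$ and the vertex $(e,p_0,-f_0)$ give no more than $(p_0,e,-f_0)$. At the remaining vertices, $\Phi-(AB^2+A^2C)/4$ equals
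\begin{align*}
&-Ae(C+B/2)+Ce^2+2e^3&&\text{at }(p_0,e,-f_0),\\
&-Ae(B+C-A/2)+(C-A)e^2+2e^3&&\text{at }(p_0,p_0,f_0),\\
&-Ae(B+C-A/2)+(2B+C-2A)e^2+2e^3&&\text{at }(p_0,p_0,p_0-B/2).
\end{align*}
It follows that $1\ge BC-(B^2+AC)/4+\psi(e)$, where
\[
\psi(e)=e(C+B/2)-e^2(3C-2A+2e)/A.
\]
Substituting $1=d^2-(d^2+Ad)/4$ and rearranging, we obtain
\begin{equation}\label{eq:ternary}
\frac\eps4\left(3-\frac A{d+\sqrt{BC}}\right)\ge\frac{C-B}4\left(B-\frac{A\sqrt C}{\sqrt B+\sqrt C}\right)+\psi(e).
\end{equation}
Taking $e=0$ shows that $\eps\ge0$. Hence $C/B\le d^2/A^2\le16/9$, and the first term on the right is at least $\frac3{28}A(C-B)$.

Now suppose that $\eps\le A^2/4$ and that all the numbers \eqref{eq:slacks} exceed $\eps/C$. If $\eps=0$, then a small $e>0$ contradicts \eqref{eq:ternary}. Otherwise take $e=\eps/(2C)\le A^2/(8C)$. Then
\[
\psi(e)\ge\frac34\eps-\frac A{16}(C-B)-\eps\,\frac{A(3C-7A/4)}{16C^2}\ge\left(\frac34-\frac9{112}\right)\eps-\frac A{16}(C-B).
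\]
The left side of \eqref{eq:ternary} is at most $(\frac34-\frac3{32})\eps$. This is a contradiction, since $\frac3{32}>\frac9{112}$ and $\frac3{28}>\frac1{16}$.
\end{proof}

\subsection{Choosing the two handles}

\begin{prop}\label{prop:basis}
There is a symplectic basis $u_1=u,\ v_1=Ju/A+z+xu,\ u_2,\ v_2$ such that:
\begin{enumerate}
\item $H(u_j)H(v_j)\le d^2$ for $j=1,2$;
\item $|z|^2+Ax^2\le|z'|^2+d^2/(4A)$ for every partner $Ju/A+z'+x'u$ of $u$;
\item $H(u_2)\le H(v_2)$, $|\xi(u_2)|\le5/8$ and $|\xi(v_2)|\le2/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that some partner has $|z|^2\le d/4$. Take one with $|z|$ minimal and $|x|\le1/2$, so that (2) holds and $\det V\le\frac34d^2$. Let $u_2,v_2$ be a reduced basis of $V$. Then (1) follows from \eqref{eq:partner} and $H(u_2)H(v_2)\le\frac43\det V$. For $w\in V$ we have $|\xi(w)|\le|z||\bar w|$, so $H(w)\ge(4/d+A)\xi(w)^2=3d\,\xi(w)^2$. As $H(u_2)\le d$ and $H(v_2)\le d^2/A\le\frac43d$, we get (3).

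From now on, all partners have $|z|^2>d/4$. Then (2) follows from (1), because $(d^2-1)/A=d/4+d^2/(4A)$. Let $v=Ju/A+z+xu$ be a partner with $V=\Z w_1+\Z w_2$ and $|x|\le1/2$. By Lemma \ref{lem:ternary}, we are done unless $H(u)H(v)>d^2$, in which case
\[
\eps+f^2=d^2-\det V<A^2/4.
\]
One of the numbers \eqref{eq:slacks} is then at most $\eps/C\le A/4$. It is not the third, since that would give $\eps+f^2\ge\eps+(B-\eps/C)^2/4\ge B^2/4$. According to whether it is the first, the second or the fourth, define $(w,w')$ to be
\[
(w_2,\ w_1-u),\qquad(w_1,\ w_2-u)\qquad\text{or}\qquad(w_1,\ w_1+w_2-u).
\]
In each case, $H(w)H(w')\le d^2$, $|\xi(w)|\le1/2$ and $|\xi(w')|\le5/8$. The lattice $V'=\Z w+\Z w'$ corresponds to one of the partners $v\pm w$. It remains to show that this partner, reduced modulo $u$, satisfies (1).

Write $W=H(w)\in[A,d^2/A]$, $\xi=|\xi(w)|$ and $m=|\bar w|^2=W-A\xi^2$. The component of $z$ orthogonal to $\bar w$ has squared norm $\xi^2/m$. By \eqref{eq:partner}, there is a real $y$ such that
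\[
\det V=W/m+Amy^2\qquad\text{and}\qquad\det V'=W/m+Am(1-y)^2.
\]
Both determinants are at most $d^2$, whereas $W/m+Am\ge2\sqrt{AW}>d^2$. Thus $0<y<1$. Define the concave function
\[
h(\tau)=\frac1A\sqrt{d^2-W/m-Am\tau^2}.
\]
If both partners violate (1), then $h(y)<\dist(x,\Z)$ and $h(1-y)<\dist(x\pm\xi,\Z)$ for one of the signs, so that
\begin{equation}\label{eq:failure}
h(y)<\tfrac12,\qquad h(1-y)<\tfrac12,\qquad h(y)+h(1-y)<1-\xi.
\end{equation}

Let $y_0=(W-A\xi)/(2m)\in(0,1/2]$. The inequality $h(y_0)\ge1/2$ is equivalent to
\[
4d^2(W-A\xi^2)-W\big(4+AW+A^2(1-2\xi)\big)\ge0.
\]
The left side is concave in each of $W\in[A,d^2/A]$ and $\xi\in[0,1/2]$. At the four corners it is at least $W(3d^2-4-A^2)\ge0$, so the inequality holds. Furthermore,
\[
h(1-y_0)^2=h(y_0)^2-\xi(1-\xi)\ge(\tfrac12-\xi)^2.
\]
The first two inequalities in \eqref{eq:failure} now force $y_0<y<1-y_0$. Concavity then gives $h(y)+h(1-y)\ge h(y_0)+h(1-y_0)\ge1-\xi$, contradicting the third.
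\end{proof}

\section{Away from the Bolza surface}\label{sec:far}

We return to the Hodge form of $X$. From now on, $u_1$ is a shortest non-zero vector of $\Lambda$ and $A=H(u_1)$. Every gap of a class $w$ is thus at least $2A-H(w)$. In particular, $u_1$ is indecomposable.

\begin{thm}\label{thm:far}
If $A\le1.36$, then $u_1$ extends to a symplectic basis of indecomposable classes such that $E(u_j)E(v_j)<2$ for $j=1,2$.
\end{thm}

We use the coordinates of subsection \ref{subsec:coordinates} with $u=u_1$. When $A<1$, we also use the compatible form $H^*$ for which $u_1$ and $Ju_1/A$ are orthonormal and orthogonal to $P$, and which agrees with $H$ on $P$. Thus $H^*(w)=|\bar w|^2+\xi(w)^2$ on $L$. The proof has three cases.

\subsection{No short class}
Suppose that $1\le A\le1.36$, and take the basis from Proposition \ref{prop:basis}. We will bound each product $E(u_j)E(v_j)$ by one of the functions
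\[
\Theta(A)=\big(h_1+\delta(t_1)\big)\big(h_2+\delta(t_2)\big)
\]
in the following table. The last column gives the values at the ends of the interval, rounded up.
\[
\begin{array}{cccc}
\toprule
A&(h_1,h_2)&(t_1,t_2)&\Theta\\
\midrule
{[9/8,\,1.36]}&(A,\ d^2/A)&(A,\ 2A-d^2/A)&1.989,\ 1.999\\
{[1,\,9/8]}&(A,\ d^2/A)&(A,\ A-d^2/(4A))&1.954,\ 1.955\\
{[1,\,9/8]}&(A,\ d^2/A)&(3A/4,\ 2A/3)&1.980,\ 1.993\\
{[1,\,9/8]}&(d,\ d)&(3A/4,\ 2A/3)&1.980,\ 1.995\\
\bottomrule
\end{array}
\]
This suffices because each $\Theta$ is convex in $A$. Indeed, $d^2$ is convex, each $h_i$ is convex with $h_i'\le h_i$, and each $t_j$ is positive and concave with $t_j'\ge2/3>2/\pi$. (Note that $d^2/A=4/(3A)+d/3$ is convex and decreasing.) So all the terms $h_ie^{-\pi nt_j}$ and $e^{-\pi(nt_1+n't_2)}$ in the expansion of $\Theta$ are convex.

If $A\ge9/8$, then each basis vector $w$ has $A\le H(w)\le d^2/A<2A$. It is therefore indecomposable, with $E(w)\le\phi(H(w))$ for $\phi(h)=h+\delta(2A-h)$. The function $\phi(e^\tau)$ is increasing, and it is log-convex as a sum of log-convex functions. Both products are thus at most $\phi(A)\phi(d^2/A)$, which is the first row.

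Let $A\le9/8$ and consider a splitting of $v_1$. If one part lies in $L$, then the other is a partner of $u_1$, and the gap is at least $A-d^2/(4A)$ by Proposition \ref{prop:basis}(2). Otherwise, the difference of the parts has intersection at least $3$ with $u_1$ in absolute value, and the gap is at least $(9-d^2)/(2A)>3$. Hence the second row bounds $E(u_1)E(v_1)$.

For $w=u_2$ or $v_2$, apply Corollary \ref{cor:plane} to $\Pi=\Z u_1+\Z w$. The parts of any splitting of $w$ lie in $\Pi+\Z v_1$. If they are not in $\Pi$, then their difference has non-zero even intersection with $u_1$, so the gap is at least
\begin{equation}\label{eq:outside}
\tfrac12\big(4/A-H(w)\big).
\end{equation}
This exceeds $0.95>3A/4$. By Proposition \ref{prop:basis}(3), we get $E(u_2)\le h+\delta(3A/4)$ and $E(v_2)\le d^2/h+\delta(2A/3)$, where $h=H(u_2)\in[A,d]$. The product of these bounds is convex in $h$, and its values at $h=A$ and $h=d$ are the last two rows.

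\subsection{One short class}
Suppose that $A<1$ and that $u_1$ is a shortest vector of $L$ for $H^*$. Then $|\bar w|^2\ge3/4$ for all $w\in L\setminus\Z u_1$. Apply Proposition \ref{prop:basis} to $H^*$, for which $d=4/3$.

For $w=u_2$ or $v_2$, we have $H(w)\le H^*(w)\le16/9$, so \eqref{eq:outside} exceeds $1$. Note that $\delta(1)<0.0282$, $G(\frac58)-\frac{25}{64}<0.064$ and $G(\frac23)-\frac49<0.084$. With $h=H^*(u_2)\in[1,4/3]$, Corollary \ref{cor:plane} gives
\[
E(u_2)E(v_2)\le(h+0.064)\left(\frac{16}{9h}+0.084\right)<1.982,
\]
again by checking the endpoints.

In an acute splitting of $u_1$, the difference of the parts has $H\ge3$. The gap is then at least $(3-A)/2\ge1$, and parts (1) and (3) of Proposition \ref{prop:slit} give
\[
\frac{E(u_1)}A\le\min\left(1+\frac{0.0282}A,\ \frac1{1-A/3}\right).
\]
Next, $H(v_1)\le1/A+7/9$. If a splitting of $v_1$ has a part in $L$, then this part is not a multiple of $u_1$. The gap is thus at least $\max(A,\frac34)-\frac49$ by Proposition \ref{prop:basis}(2). The other gaps exceed $3$ as before. Therefore
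\[
A\,E(v_1)\le1+A\Big(\tfrac79+\delta\big(\max(A,\tfrac34)-\tfrac49\big)\Big)\le1+\min(1.086A,\ 0.9).
\]
Here we used $\frac79+\delta(\frac{11}{36})<1.086$, $\frac79+\delta(\frac59)<0.9$, and the convexity of $A\,\delta(A-\frac49)$ on $[\frac34,1]$. Multiplying, we find that $E(u_1)E(v_1)$ is less than $1.96$ if $A\le0.55$ and less than $1.998$ if $A\ge0.55$.

\subsection{Two short classes}
In the remaining case, $A<1$ and some $u_2\in L\setminus\Z u_1$ has $H^*(u_2)<1$. We may assume that $|\xi(u_2)|\le1/2$. We may also assume that $\bar u_2$ is primitive, since a proper divisor of it has a lift with $H^*\le1/2$. Then $\Pi=\Z u_1+\Z u_2$ is primitive, $A\le H(u_2)\le1$, and $\gamma=|\ip{u_1}{u_2}|\le A/2$.

Complete $u_1,u_2$ to a symplectic basis, and let $\sum_kx_{jk}u_k$ be the orthogonal projection of $v_j$ to $\Pi\otimes\R$. The matrix $(x_{jk})$ is symmetric because $v_1\cdot v_2=0$, and we can add any symmetric integer matrix to it. Arrange that $|x_{12}|\le1/2$. The entries $x_{11}$ and $x_{22}$ can still be changed by integers independently, so we treat the two handles separately.

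Let $(u,v)$ be either pair $(u_j,v_j)$ and let $(\hat u,\hat v)$ be the other. Put
\[
U=H(u),\qquad\hat U=H(\hat u),\qquad D=U\hat U-\gamma^2,\qquad\xi=\gamma/\hat U,\qquad m=D/\hat U,
\]
and define $\hat\xi,\hat m$ symmetrically. For both choices of the pair,
\begin{equation}\label{eq:thin}
\xi\le\tfrac12,\qquad m+\xi^2\le H^*(u_2)\le1,\qquad U=m+\hat U\xi^2\le\tfrac43m.
\end{equation}
With $x=x_{jj}$ and $\eta=\ip v{\hat u}/\hat U=x_{12}\pm\xi x$, we have $H(v)=1/m+mx^2+\hat U\eta^2$. Define the even convex function $\tilde G(\eta)=\max(G(\eta),\eta^2+0.026)$.

\begin{lem}\label{lem:twist}
We can choose $x$ in its class modulo $1$ so that $|\eta|\le3/4$ and
\[
mx^2+\tilde G(\eta)\le0.31+\tfrac9{32}m.
\]
\end{lem}

\begin{proof}
The values of $\tilde G$ at $0,\frac14,\frac12,\frac58,\frac34$ are at most $0.026$, $0.0885$, $0.279$, $0.455$, $0.711$. By symmetry, assume that $\eta=y+\xi x$ with $y,\xi\in[0,\frac12]$. A representative in $[-\frac12,0]$ has $|\eta|\le\frac12$ and works. Otherwise take $x\in(0,\frac12)$, and average the choices $x$ and $x-1$ with weights $1-\frac32x$ and $\frac32x$. The first term averages to $m(\frac32x-2x^2)\le\frac9{32}m$. The average of the second is convex in $(y,\xi)$, and is at most $0.279$ at the corners other than $(\frac12,\frac12)$. At that corner it equals
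\[
(1-\tfrac32x)\,\tilde G\big(\tfrac{1+x}2\big)+\tfrac32x\,\tilde G\big(\tfrac x2\big).
\]
Replacing $\tilde G$ by its chords bounds this by $0.279+0.3245x-0.8685x^2$ for $x\le\frac14$ and by $0.199+0.7645x-1.3485x^2$ for $x\ge\frac14$. Both polynomials stay below $0.31$.
\end{proof}

Make this choice, and consider a splitting of $v$ outside $\Z\hat u+\Z v$. The difference of its parts is congruent to $kv+2l\hat v$ modulo $\Pi$, with $k$ odd and $l\ne0$. Since $U,\hat U\ge2\gamma$, its component orthogonal to $\Pi$ has squared norm at least
\[
\frac{\hat Uk^2-4\gamma|kl|+4Ul^2}D\ge\frac{\hat U+4(U-\gamma)}D=\frac1m+\frac{4(1-\hat\xi)}{\hat m}\ge\frac1m+\frac83,
\]
where the last step uses \eqref{eq:thin} for the other pair. As $H(v)\le1/m+0.592$, the gap exceeds $1.03$, and $\delta(1.03)<0.026$. Similarly, a splitting of $u$ outside $\Pi$ has gap at least $(4/\hat m-U)/2\ge3/2$. By Corollary \ref{cor:plane}, both classes are indecomposable and
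\begin{equation}\label{eq:thinbounds}
E(u)\le m+\tilde G(\xi)\le m+\xi^2+0.029,\qquad E(v)\le\frac1m+0.31+\frac9{32}m.
\end{equation}

If $m\ge3/4$, then $E(u)E(v)\le1.029\cdot1.855<2$. If $2/5\le m\le3/4$, then the product is at most $(m+0.279)(1/m+0.31+9m/32)$. This function is convex, with values below $1.985$ and $1.909$ at the endpoints.

Finally, let $m\le2/5$, so that $E(v)\le1/m+0.4225$. We apply Proposition \ref{prop:slit}(3) to $u$, with $\sigma=0$ if there is only one cylinder. If the splitting lies in $\Pi$, then one part is $\pm\hat u$ and $(1-\sigma)/U=(1-\xi)/m$. Otherwise $\sigma\le1/4$. In all cases, \eqref{eq:thin} gives $(1-\sigma)/U\ge1/(2m)$. Put $p=1/(2m)\ge5/4$ and $r=1/U-p\ge1/(4m)\ge5/8$. Then $\sigma/U\le r$, and
\[
\cosh\frac\pi{E(u)}\ge\frac{\cosh\pi(p+r)}{\cosh\pi r}\ge\frac{e^{\pi p}}{1+e^{-5\pi/4}}>0.98\,e^{\pi p}>\cosh\pi(p+0.213).
\]
Thus $2/E(u)>1/m+0.426>E(v)$. This completes the proof of Theorem \ref{thm:far}.

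\section{Near the Bolza surface}\label{sec:near}

\begin{thm}\label{thm:near}
If $A\ge1.36$, then $X$ satisfies the conclusion of Theorem \ref{thm:main}.
\end{thm}

\subsection{The edge curves}
The Bolza surface is the double cover of the sphere branched over the vertices of a regular octahedron. The preimage of an edge $e$ is a simple closed curve $\alpha_e$, with homology class $\pm v_e$. Two disjoint paths of two edges each lift to a canonical system.

We need the following from \cite[Sections 4 and 5]{FMV}: the extremal length of $\alpha_e$ is $\sqrt2$, and for $e=[0,1]$ the associated one-cylinder quadratic differential is a multiple of the square of $(x+1+\sqrt2)\,dx/y$. Consequently, $\omega_{v_e}$ has a single cylinder, of height $1$ and circumference $\sqrt2$, and it vanishes over the midpoint of the edge opposite to $e$.

Let us recover from this the classical fact that the lattice of $\calB$ is similar to $D_4$. By symmetry, $dx/y$ and $x\,dx/y$ are orthogonal and have equal norms. If $\theta$ is the spherical distance between the midpoints of two distinct edges $e,e'$, then the Hermitian product of the corresponding forms has squared modulus
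\[
\ip{v_e}{v_{e'}}^2+(v_e\cdot v_{e'})^2=2\cos^2(\theta/2).
\]
Here $\theta\in\{\pi/3,\pi/2\}$ for adjacent edges and $\theta\in\{2\pi/3,\pi\}$ for the others. So the $24$ vectors $\pm2^{1/4}v_e$ have squared norm $2$ and integer inner products. They generate a root lattice of rank at most four, which can only be $D_4$. Comparing determinants shows that the $v_e$ generate the homology.

After dividing the Hodge form by $\sqrt2$, we can thus identify $H_1(\calB,\Z)$ with the Hurwitz lattice $\Z^4\cup(\Z+\frac12)^4$, and the $\pm v_e$ with its unit vectors. The $v_e$ form three orthonormal bases. Expanding in coordinates shows that every traceless symmetric matrix $N$ satisfies
\begin{equation}\label{eq:design}
\sum_e(v_e^{\mathsf T}Nv_e)^2=\tr N^2.
\end{equation}

\subsection{Locating the period matrix}

\begin{lem}\label{lem:stability}
If $A\ge1.36$, then there is a symplectic identification of $\Lambda$ with $H_1(\calB,\Z)$ such that the eigenvalues $e^{\pm t_1},e^{\pm t_2}$ of $H$ relative to the Hodge form of $\calB$ satisfy
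\[
\tanh^2(t_1/2)+\tanh^2(t_2/2)<0.107^2.
\]
\end{lem}

\begin{proof}
By Voronoi's theory, the quadratic forms $Q$ with minimum at least $1$ on $\Lambda\setminus\{0\}$ form a locally finite polyhedron, whose vertices are the perfect forms of minimum $1$ \cite[Chapter 3]{Schurmann}. In rank four, these are similar to $D_4$ or $A_4$, with determinants $1/4$ and $5/16$ \cite{KZ}. Let $Q$ be a vertex that minimizes $\tr(H^{-1}Q)$. Comparison with $H/A$ gives $\tr(H^{-1}Q)\le4/A$. Hence $\det Q\le A^{-4}<5/16$ by the inequality of arithmetic and geometric means, and $(\Lambda,Q)$ is the Hurwitz lattice.

In the standard basis of $\Z^4$, let $\sqrt2S$ be the matrix of $H$ and $M$ that of the intersection form. Then $\tr S^{-1}\le4\sqrt2/A<4.16$. The skew matrix $M$ is integral with Pfaffian $\pm2$, so its singular values are $\sqrt2\lambda^{\pm1}$, each repeated twice. Since $H$ is compatible, $\sqrt2M^{-1}=S^{-1/2}OS^{-1/2}$ with $O$ orthogonal. Taking trace norms gives $2(\lambda+\lambda^{-1})\le\tr S^{-1}$. The integer $\sum_{j<k}M_{jk}^2=2(\lambda^2+\lambda^{-2})$ is therefore less than $5$, so $\lambda=1$.

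It follows that $M$ is left or right multiplication by a pure quaternion with integer coordinates and squared norm $2$. All such matrices are conjugate under signed permutations of the three imaginary units, which preserve the Hurwitz lattice. The intersection form of $\calB$ is one of them. We may thus assume that $\sqrt2Q$ is the Hodge form of $\calB$.

The eigenvalues of $S$ are now $e^{\pm t_1},e^{\pm t_2}$. Define $t\ge0$ by $4\cosh t=\tr S=\tr S^{-1}$, so that $\tanh t<1/3$. The traceless matrix $N=S-(\cosh t)I$ has $\tr N^2\ge4\sinh^2t$. On each of the three orthonormal bases, the four numbers $v_e^{\mathsf T}Nv_e$ have sum zero and are at least $-\nu$, where $\nu=\cosh t-A/\sqrt2$. Their squares sum to at most $12\nu^2$. By \eqref{eq:design}, $\sinh t\le3\nu$, that is,
\[
\cosh t-\tfrac13\sinh t\ge A/\sqrt2>0.9616.
\]
The left side decreases as long as $\tanh t<1/3$, and it is less than $0.9611$ at $t=0.15$. Hence $t<0.15$, and $\sum_j\tanh^2(t_j/2)\le\cosh t-1<0.0113<0.107^2$.
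\end{proof}

\subsection{A family of deformations}
We integrate the product of a $(1,0)$-form and a $(0,1)$-form by integrating the product of their coefficients against area in a local coordinate. Let $\omega_1,\omega_2$ be an orthonormal basis of holomorphic $1$-forms on $\calB$. For a symmetric complex $2\times2$ matrix $Z$ with Hilbert--Schmidt norm $r=\|Z\|<1$, let $\calB_Z$ be the deformation of $\calB$ by the Beltrami differential
\[
\mu=\frac{\sum_{j,k}Z_{jk}\,\overline{\omega_j}\,\overline{\omega_k}}{|\omega_1|^2+|\omega_2|^2},\qquad|\mu|\le r.
\]

The measure $|\omega_1|^2+|\omega_2|^2$ pushes forward to a measure of mass $2$ on the sphere that is invariant under the rotations of the octahedron. This group fixes no spherical harmonic of degree $1$, $2$ or $3$. We may therefore use the round measure to integrate polynomials of degree at most three. The mean of $|z_1|^{2j}|z_2|^{2k}$ over the unit sphere of $\C^2$ is $j!\,k!/(j+k+1)!$, which gives
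\[
\int\mu\,\omega_j\omega_k=\tfrac23Z_{jk},\qquad\int|\mu\omega_1|^2=\tfrac12|Z_{11}|^2+\tfrac23|Z_{12}|^2+\tfrac16|Z_{22}|^2.
\]
As the orthonormal basis is arbitrary, we deduce that
\begin{equation}\label{eq:moments}
\|\mu\omega_1\|^2+\|\mu\omega_2\|^2=\tfrac23r^2\qquad\text{and}\qquad\|\mu\omega\|^2\le\tfrac12r^2
\end{equation}
for every holomorphic $\omega$ of norm one.

\begin{lem}\label{lem:cover}
If $A\ge1.36$, then $X$ is isomorphic to $\calB_Z$ for some $Z$ with $\|Z\|\le0.175$.
\end{lem}

\begin{proof}
We use the disk model of the Siegel space centered at $\calB$. A marked surface is represented by the symmetric matrix $W$ such that the cohomology classes of the forms $\omega_j+\sum_kW_{jk}\overline{\omega_k}$ have type $(1,0)$ on it. The singular values of $W$ are $\tanh(|t_1|/2)$ and $\tanh(|t_2|/2)$. By Lemma \ref{lem:stability}, $X$ is represented by some $W_0$ with $\|W_0\|<0.107$.

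We estimate the matrix $W(Z)$ of $\calB_Z$ by the usual Neumann series for the Beltrami equation. Each square-integrable $(0,1)$-form on $\calB$ has an orthogonal decomposition $\overline\omega+\bar\partial f$ with $\omega$ holomorphic. Let $T$ send this form to $\partial f$, which has the same norm as $\bar\partial f$. The equation $\phi_j=\omega_j+T\mu\phi_j$ has a unique solution, depending continuously on $Z$. The form $\phi_j+\mu\phi_j$ is closed and has type $(1,0)$ on $\calB_Z$, so
\[
W(Z)_{jk}=\int\mu\,\phi_j\omega_k=\tfrac23Z_{jk}+\int(T\mu\phi_j)(\mu\omega_k).
\]
Let $\eps_j=\|T\mu\omega_j\|$. Then $\eps_1^2+\eps_2^2=(\frac23-\frac49)r^2$ by \eqref{eq:moments}, and $\|T\mu\phi_j\|\le\eps_j/(1-r)$. The antiholomorphic part of $\mu\omega_k$ does not contribute to the last integral, which is thus at most $\eps_j\eps_k/(1-r)$ in modulus. Therefore
\[
\|W(Z)-\tfrac23Z\|\le\frac{2r^2}{9(1-r)}.
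\]
For $r\le0.175$, the matrix $Z+\frac32(W_0-W(Z))$ has norm at most $0.1605+0.0124<0.175$. Brouwer's fixed point theorem provides $Z$ in this ball with $W(Z)=W_0$, and Torelli's theorem finishes the proof.
\end{proof}

\subsection{Paths on the octahedron}

\begin{lem}\label{lem:paths}
Let real weights $n_e$ on the edges of the octahedron have sum zero at each vertex, and write $\sum_en_e^2=72\nu^2$ with $\nu\ge0$. Then there are two disjoint paths of two edges, each of total weight at most $-2\nu$.
\end{lem}

\begin{proof}
We may assume that $\nu=1$. Place the vertices at $\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3$. The weights with zero vertex sums form a space of dimension six. It is parametrized by $g,h\in\R^3$: for $(i,j,k)$ in cyclic order and signs $s_i,s_j$, the edge from $s_i\mathbf e_i$ to $s_j\mathbf e_j$ has weight
\[
g_ks_is_j+h_is_i-h_js_j.
\]
Then $\sum n_e^2=4|g|^2+8|h|^2$. Suppose that the desired paths do not exist.

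The paths $(\mathbf e_j,s_i\mathbf e_i,-\mathbf e_j)$ and $(\mathbf e_k,-s_i\mathbf e_i,-\mathbf e_k)$ are disjoint and both weigh $2h_is_i$. Hence $|h_i|<1$ for all $i$.

A face and its opposite both have total weight $g_1s_2s_3+g_2s_3s_1+g_3s_1s_2$, and we can prescribe the signs of any two of these terms. Let $g',g'',g'''$ be the numbers $|g_k|$ in decreasing order, and choose the face that makes the terms corresponding to $g'$ and $g''$ non-positive. The two lightest edges of a face weigh at most two thirds of its total. So $-g'-g''+g'''>-3$, and in particular $g'<3$. In this face and its opposite, the two edges corresponding to $g'$ and $g''$ form a path of weight less than $-g'-g''+2$. Hence $g'+g''<4$.

These constraints give $|g|^2\le g'^2+2g''^2\le12$. Then $\sum n_e^2<48+24=72$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
By Lemma \ref{lem:cover}, we may assume that $X=\calB_Z$ with $r\le0.175$. Let $\omega_e=2^{-1/4}\omega_{v_e}$, which has norm one on $\calB$, and put $n_e=2\re\int\mu\omega_e^2$. Use the height function on the cylinder of $\omega_{v_e}$ as a test function on $\calB_Z$. In the flat coordinate, its energy density is
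\[
\frac{|1+\mu|^2}{1-|\mu|^2}=1+2\re\mu+\frac{2|\mu|^2(1+\re\mu)}{1-|\mu|^2}\le1+2\re\mu+\frac{2|\mu|^2}{1-r}.
\]
By \eqref{eq:moments},
\[
\EL(\alpha_e,\calB_Z)\le\sqrt2\left(1+n_e+\frac{r^2}{1-r}\right).
\]

The sum of the $\omega_e^2$ over the four edges at the vertex $0$ is invariant under the lift of $x\mapsto ix$. This automorphism multiplies the basis elements $x^k\,dx^2/y^2$, for $k=0,1,2$, by $i^{k+1}\ne1$, so the sum vanishes. By symmetry, the $n_e$ have sum zero at every vertex. The real quadratic form $\omega\mapsto2\re\int\mu\omega^2$ has eigenvalues $\pm\frac43$ times the singular values of $Z$, so \eqref{eq:design} gives $\sum n_e^2=\frac{32}9r^2$. Lemma \ref{lem:paths} therefore applies with $\nu=2r/9$. The two paths lift to a canonical system, and the inequality of arithmetic and geometric means yields
\[
\EL(\alpha_j)\EL(\beta_j)\le2\left(1-\frac{2r}9+\frac{r^2}{1-r}\right)^2\qquad(j=1,2).
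\]
Since $r\le0.175<2/11$, the right side is less than $2$ unless $r=0$. In that case $X=\calB$ and it equals $2$.
\end{proof}

\section{The optimal constant}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A\le1.36$, combine Theorem \ref{thm:far} with Proposition \ref{prop:canonical}. Otherwise, apply Theorem \ref{thm:near}.
\end{proof}

We finish by showing that the constant cannot be lowered by discarding a compact part of moduli space, even if we only ask for one handle.

\begin{prop}\label{prop:cusp}
There are surfaces $X_M$ of genus two, leaving every compact subset of moduli space as $M\to\infty$, on which any two simple closed curves with $i(\alpha,\beta)>0$ satisfy $\EL(\alpha)\EL(\beta)\ge2M/(M+4)$.
\end{prop}

\begin{proof}
Take three Euclidean cylinders of circumference $1$ and height $M>2$. Glue their upper ends along a theta graph with edges of length $1/2$, and do the same with their lower ends. The cores form a pants decomposition of the resulting surface $X_M$, and each has extremal length at most $1/M$.

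The flat metric is non-positively curved, so the cores minimize length in their homotopy classes. Restrict this metric to the $1$-neighborhood of one closed cylinder, which has area $M+4$. A curve homotopic to the core meets this cylinder, and it has length at least $1$ in the neighborhood whether or not it leaves it. So each core has extremal length at least $1/(M+4)$.

Any other essential simple closed curve crosses one cylinder twice or two cylinders once, because the union of the cores separates $X_M$. The flat metric on those cylinders shows that its extremal length is at least $2M$. At most one of two intersecting curves is a core, and the inequality follows.
\end{proof}

\end{document}
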